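\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On algebraic discretizations of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of integrable discretization asks for an integrable map, given by formulas, that approximates a given integrable flow. We study it for algebraic formulas, allowing implicit schemes and deformed integrals. We prove that such a discretization exists if and only if the time-$t$ maps of the flow are algebraic on the level sets of the integrals. For a nonresonant Hamiltonian system in canonical coordinates, the discretization can then be chosen symplectic and of any order. It follows that the Kepler problem has no algebraic integrable discretization, and that motion on a line in a polynomial potential has one exactly when the potential has degree at most four or is a translate of an even sextic. We also give a polynomial Hamiltonian system that has none even after a change of time.
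\end{abstract}

\maketitle

\noindent
{\bf Keywords: } Integrable discretization, symplectic integrator, algebraic function, commutative algebraic group, Kepler problem.

\section{Introduction}

\subsection{Motivation}
Euler's method replaces the differential equation $\dot x=v(x)$ by the map
\begin{equation}
x\longmapsto x+h\,v(x).
\label{eq:euler}
\end{equation}
A discretization of $v$ is any family of maps that agrees with Eq.~(\ref{eq:euler}) to first order in the step $h$. When $v$ is integrable, its discretizations usually are not. The problem of integrable discretization, formulated in the monograph of Suris~\cite{Su2}, asks for one that is, with the integrals and the Poisson bracket allowed to depend on $h$. The flow of $v$ is a trivial solution, so the point is to find a map that can be written down. Such maps have been found for many lattices, oscillators and tops~\cite{CMOQ,HK,KV,MV,Su2,Ve}. In suitable coordinates they are algebraic, and they are often multivalued. To our knowledge it has remained open whether every algebraic integrable system has a discretization of this kind. For the Kepler problem, for instance, the schemes of~\cite{Ci,MN} preserve all the integrals but change the time variable.

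The known obstructions concern special classes of maps. Suris~\cite{Su1} classified the integrable maps of standard type. A rational map near the identity cannot preserve curves of genus at least two, which rules out explicit conservative schemes for many systems~\cite{AMSY,Ve}. This argument says nothing about implicit schemes, or about the Kepler orbits, which have genus zero. Ge and Marsden~\cite{GM} showed that a symplectic scheme preserving the energy follows the exact trajectories, but they assume that there are no other integrals.

In this paper we determine which systems have an algebraic integrable discretization. The answer is a condition that goes back to Painlev\'e~\cite{Pa}: on each level set, the solution must depend algebraically on its initial value. Two of our ingredients have predecessors. Mapping a variety with a $1$-form to a smallest possible algebraic group, in order to control its correspondences, is a device used for curves by Hrushovski and Itai~\cite{HI}. Constructing integrable maps as translations of the level sets is the approach of Kuznetsov and Vanhaecke~\cite{KV} to B\"acklund transformations.

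\subsection{Definitions and preliminary examples}
We work near a point of $\CC^N$, which we take to be the origin. For a list of variables $x$, let $\calo_x$ be the ring of holomorphic germs at the origin and let $\calm_x$ be its field of fractions. A germ is {\bf algebraic} if it is algebraic over $\CC(x)$. A germ $f\in\calo_{x,h}$ is {\bf algebraic in $x$} if it is algebraic over $\calm_h(x)$. By Lemma~\ref{lem:deg} below, this just means that $f(\cdot,h)$ is algebraic for each small $h$. Maps, vector fields and Poisson brackets are called algebraic when their components are.

\begin{defn}\label{de:main}
Let $1\le n\le N$.
\begin{enumerate}
\item
An {\bf algebraic integrable system} consists of an algebraic vector field $v$, algebraic functions $I=(I_1,\dots,I_{N-n})$ and algebraic vector fields $v_1,\dots,v_n$ such that
\[
v(I_j)=v_i(I_j)=0,\qquad [v,v_i]=[v_i,v_l]=0 .
\]
The $dI_j$ are required to be linearly independent at the origin, and so are the $v_i$.
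\item
An {\bf algebraic integrable discretization} of the system consists of a map $\Phi_h$, functions $I^h_j$ and vector fields $v_i^h$, all holomorphic in $(x,h)$ and algebraic in $x$, such that
\[
\Phi_h(x)=x+h\,v(x)+O(h^2),\qquad I^0=I,\qquad v_i^0=v_i,
\]
\[
v_i^h(I_j^h)=0,\qquad [v_i^h,v_l^h]=0,
\]
and $\Phi_h$ preserves every $I_j^h$ and every $v_i^h$.
\item
Let $\varphi_t$ be the flow of $v$. The discretization has {\bf order $r$} if $\Phi_h=\varphi_h+O(h^{r+1})$. It is {\bf strict} if $I^h=I$, $v_i^h=v_i$, and $\Phi_h(x)$ is algebraic in $x$ and $h$ jointly.
\end{enumerate}
\end{defn}

The notion of integrability in (a) is that of Bogoyavlenskij~\cite{Bo}. We always normalize $I(0)=0$.

\begin{exam}\label{ex:main}
\begin{enumerate}
\item
Take an algebraic Poisson bracket of rank $2n$ and algebraic functions $I_1,\dots,I_{N-n}$ in involution, independent at the origin. Their Hamiltonian vector fields commute and span the tangent spaces of the level sets. Choose $n$ independent ones as the $v_i$, and let $v$ be the Hamiltonian vector field of an algebraic function of $I$. This gives an algebraic integrable system.

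The Hamiltonian form of the problem~\cite{Su2} asks for deformations of the bracket and of $I$, with the $I_j^h$ still in involution, and for a discretization $\Phi_h$ that preserves both. If these data are holomorphic in $(x,h)$ and algebraic in $x$, then the Hamiltonian vector fields of the $I^h_j$ serve as the $v_i^h$. So our nonexistence results apply to this form of the problem.
\label{it:ham}
\item
For $H=\frac12p^2+\frac14q^4$, the map
\[
\tilde q=q+hp,\qquad \tilde p=p-\frac{h\tilde q^{\,3}}{1+h^2\tilde q^{\,2}/2}
\]
is symplectic and preserves $\frac12p^2+\frac14q^2(q+hp)^2$. It is one of the maps in~\cite{Su1}.
\item
Every Runge--Kutta method, explicit or implicit, gives an algebraic map when it is applied to an algebraic vector field.
\item
Euler's method, written in coordinates that include the $I_j$, preserves all the $I_j$. Thus the difficulty is to preserve the $v_i$, or the bracket, at the same time.
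\end{enumerate}
\end{exam}

\subsection{Main results and outline of the paper}
Section~\ref{sec:sym} bounds the degrees of the algebraic maps that preserve a frame of commuting vector fields (Proposition~\ref{pp:bound}). In Section~\ref{sec:crit} we apply this bound to the iterates of a discretization and pass from the iterates to the flow by Newton interpolation. Together with Artin approximation, this gives the criterion for existence (Theorem~\ref{thm:main}).

In Section~\ref{sec:symp} we show that the same criterion decides the Hamiltonian form of the problem for nonresonant systems in canonical coordinates (Theorem~\ref{thm:symp}). For arbitrary resonant systems and arbitrary brackets the criterion is still necessary, but we do not claim that it yields a Poisson map.

Section~\ref{sec:app} shows that the general existence question has a negative answer. We treat the Kepler problem (Theorem~\ref{thm:kepler}), classify the polynomial potentials (Theorem~\ref{thm:pot}), and show that a variable step does not always help (Theorem~\ref{thm:time}).

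\section{Algebraic symmetries of commuting vector fields}
\label{sec:sym}
We begin with a determinantal test for the degree of an algebraic germ. We then bound this degree for symmetries of a commuting frame.

\subsection{Degrees of algebraic germs}
We recall some standard facts; see~\cite{Ar,Ro}. The algebraic germs form a Noetherian subring $\cala_x$ of $\calo_x$, the Henselization of the local ring of $\CC[x]$ at the origin. They are closed under differentiation, composition and taking implicit functions. Any finite set of them consists of regular functions on some affine \'etale neighborhood of the origin. In particular, if $f\in\cala_x$ and $\gamma$ is a holomorphic curve through the origin, then $f\circ\gamma$ is algebraic over the field generated by the components of $\gamma$.

\begin{theorem}[Artin~\cite{Ar}]\label{thm:artin}
Let $M_1,\dots,M_s\in\cala_{a,z}$. If the equations $M_i(a,z(a))=0$ have a formal power series solution with $z(0)=0$, then they have an algebraic solution with $z(0)=0$.
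\end{theorem}

Let $R$ be a domain, let $y=(y_1,\dots,y_n)$ and let $f\in R[[y]]$. We write $\deg f\le D$ if $P(y,f)=0$ for some nonzero polynomial $P$ of total degree at most $D$ over the field of fractions of $R$. Form the matrix whose columns are the coefficient sequences of the finitely many series $y^\mu f^j$ with $|\mu|+j\le D$. We call its maximal minors the {\bf $D$-minors} of $f$. They are fixed integer polynomials in the coefficients of $f$.

\begin{lemma}\label{lem:deg}
\begin{enumerate}
\item
We have $\deg f\le D$ if and only if all the $D$-minors of $f$ vanish.
\label{it:minor}
\item
If $\deg f\le D$, then $\deg\psi(f)\le D$ for every homomorphism $\psi$ from $R$ to a domain. Conversely, if $\deg\psi(f)\le D$ for a family of such homomorphisms whose kernels have zero intersection, then $\deg f\le D$.
\label{it:spec}
\item
Let $f(y,a)$ be holomorphic on a product $U\times B$ of polydiscs, with $0\in U$. If $f(\cdot,a)$ is algebraic for all $a$ in a nonempty open subset of $B$, then for some $D$ the $D$-minors of $f$ vanish identically on $B$.
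\label{it:baire}
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial $P$ as above is the same as a linear relation among the columns. This proves (\ref{it:minor}), and (\ref{it:spec}) follows.

For (\ref{it:baire}), the sets $\{a\in B\mid\deg f(\cdot,a)\le D\}$ are analytic by (\ref{it:minor}), and together they cover an open set. By Baire's theorem one of them has an interior point, and so it equals $B$.
\end{proof}

\subsection{Closed forms and commutative algebraic groups}
We use the following property of generalized Albanese varieties. All our varieties are irreducible and quasi-projective over $\CC$.

\begin{theorem}[Faltings--W\"ustholz~\cite{FW}]\label{thm:fw}
Let $\alpha$ be a closed regular $1$-form on a smooth variety $X$. Then there are a connected commutative algebraic group $G$, a morphism $\rho:X\to G$ and a translation invariant $1$-form $\beta$ on $G$ such that $\alpha=\rho^*\beta$.
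\end{theorem}

\begin{prop}\label{pp:group}
Let $X$ be a smooth variety of dimension $n$, and let $\alpha_1,\dots,\alpha_n$ be closed regular $1$-forms that are independent at every point. Then there is a morphism $\rho:X\to G$ to a connected commutative algebraic group with the following properties.
\begin{enumerate}
\item
The map $\rho$ is an immersion. In particular, its fibers are finite.
\label{it:imm}
\item
If $Z$ is a smooth variety and $\pi_1,\pi_2:Z\to X$ are morphisms with $\pi_1^*\alpha_i=\pi_2^*\alpha_i$ for all $i$, then $\rho\pi_2-\rho\pi_1$ is constant.
\label{it:const}
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:fw} to each $\alpha_i$ and take the product of the groups. This gives $\rho:X\to G$ and invariant forms $\beta_i$ with $\alpha_i=\rho^*\beta_i$. Among all such data, choose one with $\dim G$ minimal. Then (\ref{it:imm}) holds because the $\alpha_i$ are independent.

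To prove (\ref{it:const}), put $\delta=\rho\pi_2-\rho\pi_1$. The pullback of an invariant form under a sum of morphisms is the sum of the pullbacks. So $\delta^*\beta_i=0$. Let $K$ be the subgroup generated by the differences $\delta(z)-\delta(z')$. By~\cite[Proposition~2.2]{Bor}, $K$ is closed and connected, and for large $s$ the morphism
\[
Z^{2s}\to K,\qquad (z_1,z_1',\dots,z_s,z_s')\mapsto\sum_{j=1}^s\big(\delta(z_j)-\delta(z_j')\big)
\]
is surjective. It pulls every $\beta_i$ back to zero. Since we are in characteristic zero, the $\beta_i$ vanish on $K$, and therefore descend to $G/K$. Minimality gives $K=0$, so $\delta$ is constant.
\end{proof}

\begin{prop}\label{pp:bound}
Let $k$ be a field of characteristic zero with the cardinality of the continuum. Let $L$ be an algebraic extension of the rational function field $k(y_1,\dots,y_n)$ in which $k$ is algebraically closed. Let $v_1,\dots,v_n$ be commuting $k$-derivations of $L$ that are linearly independent over $L$.

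Then for each $f\in L$ there is a number $D$ with the following property. For every $k$-automorphism $\sigma$ of $L$ that commutes with the $v_i$, we have $P(y,\sigma f)=0$ for some nonzero polynomial $P$ over $k$ of total degree at most $D$.
\end{prop}

\begin{proof}
The ring $L\otimes_k\bar k$ is a field to which $\sigma$ and the $v_i$ extend. Elements of $L$ that are linearly dependent over $\bar k$ are so over $k$. Since $\bar k\cong\CC$, we may assume that $k=\CC$.

Let $\alpha_1,\dots,\alpha_n$ be the basis of $\Omega^1_{L/\CC}$ dual to the $v_i$. These forms are closed because the $v_i$ commute, and they are fixed by every $\sigma$ under consideration. Choose a smooth affine variety $X$ with $\CC(X)\subseteq L$ on which $y$, $f$ and the $\alpha_i$ are regular and the $\alpha_i$ are everywhere independent. Let $\rho:X\to G$ be given by Proposition~\ref{pp:group}. For $g\in G$, put
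\[
S_g=\big\{(y(u),f(u'))\ \big|\ u,u'\in X,\ \rho(u')-\rho(u)=g\big\}\subseteq\CC^{n+1}.
\]
Since $\rho$ has finite fibers, $\dim S_g\le n$. The set of $g$ for which $S_g$ lies on a hypersurface of degree at most $D$ is constructible. These sets increase with $D$ and cover $G$. As $\CC$ is uncountable, one of them equals $G$. Fix this $D$.

Given $\sigma$, let $Z$ be a smooth variety whose function field is the compositum of $\CC(X)$ and $\sigma\CC(X)$. After shrinking $Z$, the inclusion and $\sigma$ define morphisms $\pi_1,\pi_2:Z\to X$ with $\pi_1^*\alpha_i=\pi_2^*\alpha_i$. So $\rho\pi_2-\rho\pi_1$ is a constant $g$. Thus $(y,\sigma f)$ maps $Z$ into $S_g$, which gives the polynomial $P$.
\end{proof}

\section{Existence of algebraic integrable discretizations}
\label{sec:crit}
Fix an algebraic integrable system. We describe the maps that preserve it, and then prove the criterion.

\subsection{Translations of the level sets}
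Put $c=I(x)$, and choose linear functions $y=(y_1,\dots,y_n)$ of $x$ such that $(y,c)$ is a system of coordinates at the origin. This change of coordinates is algebraic, and so is its inverse. Let $A(y,c)$ be the invertible matrix with entries $A_{ij}=v_j(y_i)$.

Since the $v_i$ commute, there is a unique holomorphic map $\tau(y,c)$ to $\CC^n$ with $v_i(\tau_j)=\delta_{ij}$ and $\tau(0,c)=0$. Define $T(y,c,w)$ by
\begin{equation}
\tau\big(T(y,c,w),c\big)=\tau(y,c)+\tau(w,c).
\label{eq:T}
\end{equation}
Thus $T(\cdot,c,w)$ is the translation of the level set $I=c$ that sends $0$ to $w$. It preserves the $v_i$. We regard the components of $T$ as power series in $y$, and call their $D$-minors the $D$-minors of $T$. We also write
\begin{equation}
w(c,t)=y\big(\varphi_t(0,c)\big)=\sum_{j\ge0}\frac{t^j}{j!}\,(v^jy)(0,c).
\label{eq:w}
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}
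\item
The flow is given by $\varphi_t(y,c)=\big(T(y,c,w(c,t)),c\big)$.
\label{it:flow}
\item
The coefficients of $T$, and hence its $D$-minors, belong to $\cala_{c,w}$.
\label{it:coef}
\item
Let $a\mapsto(c(a),u(a))$ be an algebraic germ that sends $0$ to $0$. If the $D$-minors of $T$ vanish along it, then $T(y,c(a),u(a))$ is algebraic in $y$ and $a$ jointly.
\label{it:joint}
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:flow}). Since $[v,v_i]=0$, the functions $v(\tau_j)$ are killed by all the $v_i$, so they depend only on $c$. Hence $\varphi_t$ is a translation on each level set.

\smallskip\noindent
(\ref{it:coef}). Differentiating Eq.~(\ref{eq:T}) gives
\[
\frac{\partial T}{\partial y}=A(T,c)\,A(y,c)^{-1},\qquad T(0,c,w)=w .
\]
By induction, each derivative of $T$ of positive order at $y=0$ is a polynomial in the derivatives of $A$ at $(w,c)$ and of $A^{-1}$ at $(0,c)$.

\smallskip\noindent
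(\ref{it:joint}). By (\ref{it:coef}) and Lemma~\ref{lem:deg}.(\ref{it:minor}), each component is algebraic over $F(y)$, where $F$ is the field of fractions of $\cala_a$. This field is algebraic over $\CC(a)$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
For an algebraic integrable system, the four conditions below are equivalent.
\begin{enumerate}
\item
It has an algebraic integrable discretization.
\label{it:disc}
\item
For all small $c$ and $t$, the restriction of $\varphi_t$ to the level set $I=c$ is an algebraic map.
\label{it:alg}
\item
For every $x$ near the origin, the germ at $x$ of the level set through $x$ has an algebraic immersion into a commutative algebraic group that carries $v$ to a translation invariant vector field.
\label{it:lin}
\item
For every $r\ge1$, it has a strict algebraic integrable discretization of order $r$.
\label{it:strict}
\end{enumerate}
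\end{theorem}

\begin{proof}
Condition (\ref{it:strict}) contains (\ref{it:disc}). By Lemma~\ref{lem:deg} and Lemma~\ref{lem:T}.(\ref{it:flow}), condition (\ref{it:alg}) says that, for some $D$,
\begin{equation}
M\big(c,w(c,t)\big)=0\quad\text{for every $D$-minor $M$ of $T$.}
\label{eq:vanish}
\end{equation}

\noindent
{\bf (\ref{it:disc}) $\Rightarrow$ (\ref{it:alg}): }
In this part we put $c=I^h(x)$, which agrees with our earlier notation at $h=0$. Then $(y,c,h)$ is a system of coordinates, so $\calm_{x,h}=\calm_{y,c,h}$. Let $k=\calm_{c,h}$, and let $L$ be the algebraic closure of $k(y)$ in $\calm_{x,h}$. The field $k$ is algebraically closed in $L$, since $L$ embeds in the field of fractions of $k[[y]]$.

The $N$ functions $y,c$ are algebraically independent over $\calm_h$ and algebraic over $\calm_h(x)$. Hence $x$ is algebraic over $\calm_h(y,c)$. So $L$ contains every germ that is algebraic in $x$. The vector fields $v_i^h$ kill $k$ and send $y$ into $L$. They therefore restrict to commuting and independent $k$-derivations of $L$.

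The map $(x,h)\mapsto(\Phi_h(x),h)$ is a germ of a biholomorphism fixing the origin. Let $\sigma$ be the automorphism of $\calm_{x,h}$ that it induces. Then $\sigma$ fixes $k$ and commutes with the $v_i^h$. Further, $\sigma y$ is a transcendence basis of $L$ over $k$, so $\sigma L=L$. We can thus apply Proposition~\ref{pp:bound} to the powers of $\sigma$. It gives a number $D$ such that, in $\calo_{c,h}[[y]]$,
\begin{equation}
\deg\sigma^m(y_i)\le D\quad\text{for all $m\ge0$ and all $i$.}
\label{eq:iter}
\end{equation}

Now consider the difference operator $\Delta=(\sigma-1)/h$. It maps $\calo_{x,h}$ to itself, commutes with multiplication by $h$, and reduces to $v$ modulo $h$. Form the Newton series
\[
F_i=\sum_{j\ge0}\frac{t(t-h)\cdots\big(t-(j-1)h\big)}{j!}\,\Delta^j(y_i)\ \in\ \CC[[c,h,t]][[y]].
\]
It converges formally, since its $j$th term lies in the ideal $(h,t)^j$. We have
\[
F_i\big|_{t=mh}=(1+h\Delta)^m(y_i)=\sigma^m(y_i),
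\]
\[
F_i\big|_{h=0}=\sum_{j\ge0}\frac{t^j}{j!}\,v^j(y_i)=y_i\circ\varphi_t .
\]
The substitutions $t\mapsto mh$, for $m\ge0$, have kernels with zero intersection in $\CC[[c,h,t]]$. Indeed, a nonzero homogeneous polynomial in $h$ and $t$ vanishes on only finitely many lines. So Eq.~(\ref{eq:iter}) and Lemma~\ref{lem:deg}.(\ref{it:spec}) give $\deg F_i\le D$. Setting $h=0$, we obtain $\deg(y_i\circ\varphi_t)\le D$. This is Eq.~(\ref{eq:vanish}).

\medskip\noindent
{\bf (\ref{it:alg}) $\Rightarrow$ (\ref{it:strict}): }
Take $D$ as in Eq.~(\ref{eq:vanish}). The $D$-minors of $T$ generate an ideal of the Noetherian ring $\cala_{c,w}$. Let $M_1,\dots,M_s$ be generators. Write
\[
w(c,h)=w_r(c,h)+h^{r+1}\big(z_0+z(c,h)\big),\qquad z_0\in\CC^n,\quad z(0,0)=0,
\]
where $w_r$ is the Taylor polynomial of degree $r$ in $h$. By Eq.~(\ref{eq:w}), $w_r$ is algebraic. So $z$ solves the system of algebraic equations
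\[
M_i\big(c,\,w_r(c,h)+h^{r+1}(z_0+z)\big)=0,\qquad 1\le i\le s .
\]
By Theorem~\ref{thm:artin}, this system has an algebraic solution $\tilde z$. Put $\tilde w=w_r+h^{r+1}(z_0+\tilde z)$ and
\begin{equation}
\Phi_h(y,c)=\big(T(y,c,\tilde w(c,h)),\,c\big).
\label{eq:Phi}
\end{equation}
This map is algebraic in $(y,c,h)$ by Lemma~\ref{lem:T}.(\ref{it:joint}). It preserves $I$ and the $v_i$ by construction. It has order $r$ by Lemma~\ref{lem:T}.(\ref{it:flow}).

\medskip\noindent
{\bf (\ref{it:alg}) $\Rightarrow$ (\ref{it:lin}): }
Let $x=(y_0,c)$. Choose an affine \'etale neighborhood $X$ of $y_0$ in $\CC^n$ on which $A(\cdot,c)$ is regular and invertible. We identify a small neighborhood of $y_0$ with an open subset of $X$. The forms $\alpha_i$ dual to the $v_i$ are closed and regular on $X$. Let $\rho:X\to G$ be given by Proposition~\ref{pp:group}.

For small $t$, the graph of $\varphi_t$ near $y_0$ has a Zariski closure of dimension $n$ in $X\times X$. Let $Z$ be the smooth locus of this closure, with projections $\pi_1$ and $\pi_2$. The equalities $\pi_1^*\alpha_i=\pi_2^*\alpha_i$ hold on the graph, and hence on $Z$. So $\rho\circ\varphi_t-\rho$ is constant near $y_0$. Differentiating at $t=0$ shows that $\rho$ carries $v$ to an invariant vector field.

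\medskip\noindent
{\bf (\ref{it:lin}) $\Rightarrow$ (\ref{it:alg}): }
Let $\rho$ be the immersion at $(0,c)$, and let $\xi$ be the invariant field. Then $\rho\circ\varphi_t=\rho+\exp(t\xi)$. Since $\rho$ is an algebraic immersion, this equation shows that $\varphi_t$ is algebraic on the level set for small $t$. By Lemma~\ref{lem:deg}.(\ref{it:baire}), the range of $t$ can be taken independent of $c$.
\end{proof}

The theorem has a consequence that refers only to $v$. For a germ of a holomorphic curve $\gamma(t)$ in a variety, let $\CC(\gamma)\subseteq\calm_t$ be the field generated by the functions $f\circ\gamma$ with $f$ regular at $\gamma(0)$. We say that $\gamma$ is of {\bf group type} if there is a connected commutative algebraic group $K$, with a Zariski dense one-parameter subgroup $\varepsilon(t)=\exp(t\xi)$, such that $\CC(\gamma)$ and $\CC(\varepsilon)$ have the same algebraic closure in $\calm_t$.

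\begin{coro}\label{co:type}
Suppose that $v$ has an algebraic integrable discretization for some choice of $I$ and $v_1,\dots,v_n$. Then every solution of $\dot x=v(x)$ that starts near the origin is of group type.
\end{coro}

\begin{proof}
Let $\rho$ be the immersion at $\gamma(0)$ from Theorem~\ref{thm:main}.(\ref{it:lin}), translated so that $\rho(\gamma(0))=0$. Then $\varepsilon=\rho\circ\gamma$ is a one-parameter subgroup. Let $K$ be its Zariski closure. The germ $\rho$ is algebraic and has an algebraic left inverse. So the elements of each of the fields $\CC(\gamma)$ and $\CC(\varepsilon)$ are algebraic over the other.
\end{proof}

\section{Symplectic integrable discretizations}
\label{sec:symp}
We turn to the Hamiltonian form of the problem. Let $N=2n$, with canonical coordinates $(q,p)$ and $\omega=\sum dp_i\wedge dq_i$. Let $I_1,\dots,I_n$ be algebraic functions in involution, independent at the origin, with Hamiltonian vector fields $v_1,\dots,v_n$. Let $v$ be the Hamiltonian vector field of an algebraic function $H$ of $I$.

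We call the system {\bf nonresonant} if the solution $\gamma$ through the origin is Zariski dense in its level set, that is, if $\CC(\gamma)$ has transcendence degree $n$. This holds when $n=1$ and $v(0)\ne0$. It also holds when the origin lies on a real Liouville torus with rationally independent frequencies.

\begin{theorem}\label{thm:symp}
\begin{enumerate}
\item
Suppose that the flows of $v_1,\dots,v_n$ are algebraic on the level sets near the origin. Then for every $r\ge1$ there is a strict algebraic integrable discretization of order $r$ that preserves $\omega$.
\label{it:all}
\item
For a nonresonant system, the conditions of Theorem~\ref{thm:main} are equivalent to the conclusion of {\rm(\ref{it:all})}.
\label{it:nonres}
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:all}). After a linear symplectic change of coordinates, the Lagrangian subspace $\Lambda_0=\{q=0\}$ is transversal to the level set at the origin. So we can take $y=q$. Every small translation of a level set is a composition of flows of the $v_i$, and is thus algebraic. By Lemma~\ref{lem:deg}.(\ref{it:baire}) and Lemma~\ref{lem:T}.(\ref{it:joint}), $T$ is algebraic in $(y,c,w)$.

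The closed form $\omega-\sum dc_i\wedge d\tau_i$ has zero contraction with every $v_i$. Hence it is the pullback of a form in the variables $c$. It vanishes on $\Lambda_0=\{\tau=0\}$, and so
\begin{equation}
\omega=\sum_i dc_i\wedge d\tau_i .
\label{eq:omega}
\end{equation}

The manifold $\varphi_h(\Lambda_0)$ is the graph $q=\partial S/\partial p$, where $S(p,h)$ solves the Hamilton--Jacobi equation
\[
\frac{\partial S}{\partial h}=H\Big(\frac{\partial S}{\partial p},p\Big),\qquad S(p,0)=0 .
\]
By induction, the coefficients of $S$ as a series in $h$ are algebraic in $p$. Let $S_r$ be the truncation of this series in degree $r$, and let $\Lambda_h$ be the Lagrangian graph $q=\partial S_r/\partial p$. In the coordinates $(y,c)$ it is a graph $y=\tilde w(c,h)$, where $\tilde w$ is algebraic and $\tilde w=w(c,h)+O(h^{r+1})$.

Define $\Phi_h$ by Eq.~(\ref{eq:Phi}). It is a strict algebraic integrable discretization of order $r$. In the coordinates $(\tau,c)$ it is a translation $\tau\mapsto\tau+a(c,h)$, and $\Lambda_h$ is the graph $\tau=a(c,h)$. Since $\Lambda_h$ is Lagrangian, Eq.~(\ref{eq:omega}) gives $\sum dc_i\wedge da_i=0$ for each $h$. Therefore $\Phi_h^*\omega=\omega$.

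\smallskip\noindent
(\ref{it:nonres}). By (\ref{it:all}), it is enough to show that Eq.~(\ref{eq:vanish}) forces every $D$-minor $M$ of $T$ to vanish identically. Suppose that $M\ne0$, and write
\[
M=\sum_{|\mu|\ge d}c^\mu M_\mu(w),
\]
where $M_\mu\ne0$ for some $\mu$ with $|\mu|=d$. The terms of degree $d$ in $c$ in Eq.~(\ref{eq:vanish}) give $M_\mu(w(0,t))=0$ for this $\mu$. The germ $M_\mu$ is algebraic. The constant term of an irreducible equation for it is a nonzero polynomial in $w$ that vanishes on $w(0,t)$. So the $n$ functions $y_i\circ\gamma$ are algebraically dependent. Since $\CC(\gamma)$ is algebraic over the field they generate, this contradicts nonresonance.
\end{proof}

In particular, part (\ref{it:all}) applies to every algebraically completely integrable system~\cite{AMV} that is written in algebraic canonical coordinates.

\section{The Kepler problem and polynomial potentials}
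\label{sec:app}
To apply Corollary~\ref{co:type}, we test for group type by means of poles and periods. For a closed regular $1$-form $\theta$ on a smooth variety, let $\rk\theta$ be the dimension of the $\QQ$-span of its periods. A dominant morphism of smooth varieties is surjective on $H_1(\,\cdot\,,\QQ)$, so pulling back by it does not change the rank.

\begin{lemma}\label{lem:form}
Let $\gamma$ be a Zariski dense curve of group type in a smooth variety $Y$, with associated group $K$. Let $\theta$ be a closed regular $1$-form on $Y$ such that $\gamma^*\theta$ is a constant multiple of $dt$.

Then there is a smooth variety $Z$, with dominant generically finite morphisms to $Y$ and to $K$, on which $\theta$ coincides with an invariant form of $K$. In particular, $\rk\theta\le2\dim Y$.
\end{lemma}

\begin{proof}
Let $F\subseteq\calm_t$ be the compositum of $\CC(\gamma)\cong\CC(Y)$ and $\CC(\varepsilon)\cong\CC(K)$. It is finite over both fields. Let $Z$ be a smooth model of $F$ on which both maps are defined. The derivation $\partial=d/dt$ preserves $\CC(\varepsilon)$, and hence it preserves $F$.

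Write $\theta=\sum f_j\kappa_j$, where the $\kappa_j$ are a basis of the invariant forms on $K$ and $f_j\in F$. The forms $\theta$ and $\kappa_j$ are closed and take constant values on $\partial$. So their Lie derivatives along $\partial$ vanish. Thus $\partial f_j=0$, and $f_j\in\CC$. The last assertion holds because $\dim H_1(K,\QQ)\le2\dim K$.
\end{proof}

\subsection{The Kepler problem}
The obstruction here is the transcendence of Kepler's equation, which goes back to Lemma~XXVIII in Book~I of Newton's \emph{Principia}.

\begin{theorem}\label{thm:kepler}
Let $H=\frac12|p|^2-1/|q|$ in two or three dimensions. Its Hamiltonian vector field has no algebraic integrable discretization near any point, for any choice of $I$ and $v_1,\dots,v_n$.
\end{theorem}

\begin{proof}
Suppose that it has one. Put $R=|q|$, let $E$ be the energy, let $J^2$ be the square of the angular momentum, and let $e^2=1+2EJ^2$. The energy, the angular momentum and the Runge--Lenz vector supply $N-1$ algebraic integrals that are independent on a dense open set. Choose a nearby initial point in this set at which $E$, $e$ and $\dot R$ are nonzero. The solution $\gamma$ through it is of group type by Corollary~\ref{co:type}, and $\CC(\gamma)$ has transcendence degree one.

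Along $\gamma$ we have $R^2\dot R^2=2ER^2+2R-J^2$. Put $a=-1/(2E)$ and define $z(t)$ by $R=a\big(1-\frac e2(z+z^{-1})\big)$. The equation becomes $(R\dot z/az)^2=-a^{-3}$. So $z(t)$ is a nonconstant curve of group type in $\CC^\times$, and it pulls the form
\[
\theta=\Big(1-\frac e2\big(z+z^{-1}\big)\Big)\frac{dz}{z}
\]
back to a constant multiple of $dt$.

By Lemma~\ref{lem:form}, on some complete smooth curve covering the $z$-line, $\theta$ is the pullback of an invariant form on a one-dimensional group. Such a pullback has no residues if the group is $\CC$, only simple poles if it is $\CC^\times$, and no poles if it is an elliptic curve. But above $z=0$ the form $\theta$ has a multiple pole with nonzero residue. This is a contradiction.
\end{proof}

By Example~\ref{ex:main}.(\ref{it:ham}), the theorem rules out algebraic Poisson discretizations with deformed algebraic integrals and a deformed algebraic bracket.

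\subsection{Polynomial potentials}
Let $V\in\CC[q]$ have degree $m\ge1$. If $E$ is not a critical value of $V$, then the affine curve
\[
C_E:\ p^2=2\big(E-V(q)\big)
\]
is smooth, and the form $\theta=dq/p$ is regular on it.

We first compute a period for large $E$. Assume that $m\ge3$ and that $V=q^m+O(q^{m-2})$. Near infinity, the function $s=V^{1/m}$ has a convergent inverse
\begin{equation}
q(s)=\sum_{l\le1}b_ls^l,\qquad b_1=1,\quad b_0=0,\quad
b_{-j}=-\frac1j\,[q^{-1}]\,V^{j/m}\quad(j\ge1),
\label{eq:lagrange}
\end{equation}
by Lagrange inversion. Here $[q^{-1}]$ denotes the coefficient of $q^{-1}$. Put $E=\lambda^m$ and $\zeta=e^{2\pi i/m}$. As $s$ runs along the circular arc from $\lambda$ to $\zeta\lambda$, the point $q(s)$ joins two roots of $V=E$. The two lifts of this path form a cycle on $C_E$. Integrating term by term, we find that its period is
\begin{equation}
\Pi(\lambda)=\sqrt2\,\sum_{l\le1}l\,b_l\,B_l\,\lambda^{l-m/2},\qquad
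B_l=\int_1^\zeta\frac{u^{l-1}\,du}{\sqrt{1-u^m}},
\label{eq:period}
\end{equation}
where the last integral is along the unit circle. Substitute $u=e^{2i\psi/m}$ and use Cauchy's beta integral. Up to nonzero factors, we get
\begin{equation}
B_l\ \sim\ \int_0^\pi\frac{e^{i(2l/m-1/2)\psi}}{\sqrt{\sin\psi}}\,d\psi\ \sim\
\frac1{\Gamma\big(\frac12+\frac lm\big)\,\Gamma\big(1-\frac lm\big)} .
\label{eq:beta}
\end{equation}
In particular, $B_1\ne0$. When $E$ goes once around a large circle, the $l$th term of Eq.~(\ref{eq:period}) is multiplied by $-\zeta^l$.

\begin{theorem}\label{thm:pot}
Let $H=\frac12p^2+V(q)$, where $V$ is a nonconstant polynomial. Near any noncritical point of $H$, the following are equivalent for its Hamiltonian vector field.
\begin{enumerate}
\item
It has an algebraic integrable discretization.
\label{it:pa}
\item
It has algebraic symplectic discretizations of every order that preserve $H$.
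\label{it:pb}
\item
Either $\deg V\le4$, or $\deg V=6$ and $V(q_0+q)$ is even in $q$ for some $q_0$.
\label{it:pc}
\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{ex:main}.(\ref{it:ham}) gives (\ref{it:pb}) $\Rightarrow$ (\ref{it:pa}).

\smallskip\noindent
{\bf (\ref{it:pc}) $\Rightarrow$ (\ref{it:pb}): }
By Lemma~\ref{lem:deg}.(\ref{it:baire}) and Theorem~\ref{thm:symp}.(\ref{it:all}), it suffices to show that the flow is algebraic on $C_E$ for all but finitely many $E$. For $m\le2$ the flow is affine. For $m=3,4$, the completion of $C_E$ has genus one and $\theta$ is holomorphic on it, so the flow acts by translations.

In the remaining case we may take $V=W(q^2)$ with $W$ cubic. Then $(X,Y)=(q^2,2qp)$ maps $C_E$ to the curve $Y^2=8X(E-W(X))$, which has genus one for almost all $E$, and $\theta=dX/Y$. So the flow is a lift of a translation by a finite map, and is algebraic.

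\smallskip\noindent
{\bf (\ref{it:pa}) $\Rightarrow$ (\ref{it:pc}): }
Let $m\ge5$. By Corollary~\ref{co:type} and Lemma~\ref{lem:form}, we have $\rk\theta\le2$ on $C_E$ for all $E$ in some disc of noncritical values. Over this disc, identify the spaces $H_1(C_E,\QQ)$ with each other. They have only countably many subspaces. So there is one subspace of codimension at most two on which the periods vanish for uncountably many $E$, and hence identically. Thus the periods, as functions of $E$, span a $\QQ$-vector space of dimension at most two. This remains true after analytic continuation to large $E$.

An affine change of $q$ only multiplies the periods by a constant, so we may assume that $V=q^m+O(q^{m-2})$. The monodromy around a large circle acts on the above space. Its characteristic polynomial $\chi$ has rational coefficients and degree at most two. Applying the Cayley--Hamilton identity to Eq.~(\ref{eq:period}), we obtain
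\begin{equation}
\chi(-\zeta^l)\,b_l\,B_l=0\quad\text{for all }l\le1 .
\label{eq:chi}
\end{equation}
Taking $l=1$ shows that $\zeta$ has degree at most two over $\QQ$. Since $m\ge5$, this forces $m=6$, and the roots of $\chi$ are $-\zeta$ and $-\zeta^{-1}$.

By Eq.~(\ref{eq:beta}), $B_{-2}$ and $B_{-4}$ are nonzero. So Eq.~(\ref{eq:chi}) gives $b_{-2}=b_{-4}=0$. Write $V=q^6+a_4q^4+\dots+a_0$. By Eq.~(\ref{eq:lagrange}), $b_{-2}=-a_3/6$, so $a_3=0$. Then $b_{-4}=-a_1/6$, so $a_1=0$. Hence $V$ is even.
\end{proof}

\subsection{Changes of time}
A scheme whose step $h\,g(x)$ depends on the point is a discretization of $g\,v$. This can remove the obstruction. For the Kepler problem with $g=|q|$, the function $z(t)$ in the proof of Theorem~\ref{thm:kepler} becomes an exponential, and the flow becomes algebraic on the orbits. Our last result shows that this remedy is not always available.

\begin{theorem}\label{thm:time}
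Let $v$ be the vector field of the Liouville integrable Hamiltonian
\[
H=\Big(\frac12p_1^2+q_1^{14}\Big)+\Big(\frac12p_2^2+\frac12q_2^2\Big).
\]
If $g$ is a nonzero algebraic germ at any point, then $g\,v$ has no algebraic integrable discretization there, for any choice of $I$ and $v_1,\dots,v_n$.
\end{theorem}

\begin{proof}
Suppose that it has one. Choose a nearby initial point at which $g$ and both summands of $H$ are nonzero. By Corollary~\ref{co:type}, the solution $\gamma$ of $\dot x=g\,v$ through this point is of group type. It lies in the product $C\times C'$ of the smooth level curves of the two summands, and both of its components are nonconstant.

Put $\theta_1=dq_1/p_1$ and $\theta_2=dq_2/p_2$. Then $\gamma^*\theta_1=\gamma^*\theta_2$. The conic $C'$ is isomorphic to $\CC^\times$, so $\rk\theta_2\le1$. For $V=q^{14}$, Eq.~(\ref{eq:period}) has a single term and holds for all $\lambda\ne0$. So the periods of $\theta_1$ include the numbers $(-\zeta)^j\Pi(\lambda)$, where $\zeta=e^{2\pi i/14}$ and $\Pi(\lambda)\ne0$. Hence $\rk\theta_1\ge6$.

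Suppose first that the Zariski closure of $\gamma$ is a curve. Its smooth locus dominates both $C$ and $C'$, and $\theta_1=\theta_2$ on it. This is impossible because the ranks differ. Therefore $\gamma$ is Zariski dense in $C\times C'$. Now Lemma~\ref{lem:form} gives $\rk(\theta_1-\theta_2)\le4$. But the periods of $\theta_1-\theta_2$ on $C\times C'$ include those of $\theta_1$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} M. Adler, P. van Moerbeke and P. Vanhaecke, {\em Algebraic Integrability, Painlev\'e Geometry and Lie Algebras}, Springer, 2004.

\bibitem{Ar} M. Artin, Algebraic approximation of structures over complete local rings, {\em Publ. Math. IH\'ES} {\bf 36} (1969), 23--58.

\bibitem{AMSY} E. A. Ayryan, M. D. Malykh, L. A. Sevastianov and Yu Ying, On explicit difference schemes for autonomous systems of differential equations on manifolds, in {\em Computer Algebra in Scientific Computing}, Lecture Notes in Comput. Sci. {\bf 11661}, Springer, 2019, 343--361.

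\bibitem{Bo} O. I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, {\em Comm. Math. Phys.} {\bf 196} (1998), 19--51.

\bibitem{Bor} A. Borel, {\em Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{CMOQ} E. Celledoni, R. I. McLachlan, B. Owren and G. R. W. Quispel, Geometric properties of Kahan's method, {\em J. Phys. A} {\bf 46} (2013), 025201.

\bibitem{Ci} J. L. Cie\'sli\'nski, An orbit-preserving discretization of the classical Kepler problem, {\em Phys. Lett. A} {\bf 370} (2007), 8--12.

\bibitem{FW} G. Faltings and G. W\"ustholz, Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften, {\em J. Reine Angew. Math.} {\bf 354} (1984), 175--205.

\bibitem{GM} Z. Ge and J. E. Marsden, Lie--Poisson Hamilton--Jacobi theory and Lie--Poisson integrators, {\em Phys. Lett. A} {\bf 133} (1988), 134--139.

\bibitem{HK} R. Hirota and K. Kimura, Discretization of the Euler top, {\em J. Phys. Soc. Japan} {\bf 69} (2000), 627--630.

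\bibitem{HI} E. Hrushovski and M. Itai, On model complete differential fields, {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 4267--4296.

\bibitem{KV} V. Kuznetsov and P. Vanhaecke, B\"acklund transformations for finite-dimensional integrable systems: a geometric approach, {\em J. Geom. Phys.} {\bf 44} (2002), 1--40.

\bibitem{MN} Y. Minesaki and Y. Nakamura, A new discretization of the Kepler motion which conserves the Runge--Lenz vector, {\em Phys. Lett. A} {\bf 306} (2002), 127--133.

\bibitem{MV} J. Moser and A. P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, {\em Comm. Math. Phys.} {\bf 139} (1991), 217--243.

\bibitem{Pa} P. Painlev\'e, {\em Le\c cons sur la th\'eorie analytique des \'equations diff\'erentielles}, Hermann, Paris, 1897.

\bibitem{Ro} G. Rond, Artin approximation, {\em J. Singul.} {\bf 17} (2018), 108--192.

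\bibitem{Su1} Yu. B. Suris, Integrable mappings of the standard type, {\em Funct. Anal. Appl.} {\bf 23} (1989), 74--76.

\bibitem{Su2} Yu. B. Suris, {\em The Problem of Integrable Discretization: Hamiltonian Approach}, Progress in Mathematics {\bf 219}, Birkh\"auser, 2003.

\bibitem{Ve} A. P. Veselov, Integrable maps, {\em Russian Math. Surveys} {\bf 46}, no.~5 (1991), 1--51.

\end{thebibliography}

\end{document}
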